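\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sd}{ssd}
\DeclareMathOperator{\revstack}{revstack}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sharper Bounds for the Average Depth and Fertility Growth of the Stack-Sorting Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal D_n$ be the expected number of passes of West's stack-sorting map $s$ that sort a uniformly random permutation in $S_n$. Defant conjectured that $\mathcal D_n/n$ tends to a limit $\mathcal L\in(0.77,0.81)$. Zhang proved that the limit exists, and the previous bounds were $0.7241<\mathcal L<0.8729$. We prove that \[0.77<\mathcal L<0.82.\] This establishes the conjectured lower bound and misses the conjectured upper bound by $0.01$. We also find the optimal form of Defant's fertility monotonicity theorem: for each $n\geq4$, we determine the largest $\varepsilon_n$ such that $|s^{-1}(s(\sigma))|\geq(1+\varepsilon_n)|s^{-1}(\sigma)|$ for all nonidentity $\sigma\in S_n$. The proof also settles Defant's monotonicity conjecture for the revstack map.
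\end{abstract}

\maketitle

\section{Introduction}

Sorting with a stack goes back to Knuth \cite{Knuth}, and the deterministic version studied here is due to West \cite{West}. A \emph{permutation} is a word whose letters are distinct integers, and $S_n$ is the set of permutations of $\{1,\ldots,n\}$. The \emph{stack-sorting map} $s$ fixes the empty permutation and satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry of $LmR$. For instance, $s(35241)=32145$.

The \emph{stack-sorting depth} $\sd(\pi)$ is the least $t\geq 0$ for which $s^t(\pi)$ is increasing. Let $\mathcal D_n$ be its average over $S_n$. West showed that $\liminf\mathcal D_n/n\geq0.23$ and conjectured that $\mathcal D_n/n$ converges. Defant \cite[Theorem 1.1]{Defant} placed every limit point between the Golomb--Dickman constant $0.6243\ldots$ and $\frac35(7-8\log2)=0.8728\ldots$. On the basis of simulations, he conjectured that the limit exists and belongs to $(0.77,0.81)$ \cite[Conjecture 4.1]{Defant}. Zhang \cite{ZhangAverage} recently proved that $\mathcal L=\lim\mathcal D_n/n$ exists, using the stack-sorting diagrams of \cite{ZhangTableaux}, and he raised the lower bound to $0.724182$. Our first result improves both bounds.

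\begin{theorem}\label{ThmDepth}
We have \[0.77<\lim_{n\to\infty}\frac{\mathcal D_n}{n}<0.82.\]
\end{theorem}

Thus the lower bound in Defant's conjecture is correct. We do not prove his upper bound of $0.81$.

The \emph{fertility} of a permutation $\sigma$ is $|s^{-1}(\sigma)|$. The other main theorem of \cite{Defant} states that applying $s$ to a nonidentity permutation strictly increases its fertility. Defant conjectured the same for the map $\revstack$, which reverses a permutation and then applies $s$ \cite[Conjecture 4.2]{Defant}; note that $|\revstack^{-1}(\sigma)|=|s^{-1}(\sigma)|$. Our second result gives the best possible factor of increase. Let $C_i$ be the $i^\text{th}$ Catalan number, and put
\[\varepsilon_n=\min_{2\leq d\leq n-2}\frac{C_{d-1}C_{n-d}}{\sum_{i=d}^{n-2}C_iC_{n-1-i}}.\]

\begin{theorem}\label{ThmFertility}
Let $n\geq4$, and let $\mathsf t$ be either $s$ or $\revstack$. Every nonidentity permutation $\sigma\in S_n$ satisfies \[|\mathsf t^{-1}(\mathsf t(\sigma))|\geq(1+\varepsilon_n)|\mathsf t^{-1}(\sigma)|.\] When $\mathsf t=s$, equality holds for some $\sigma$. Moreover, $\varepsilon_n\sim\frac{8}{\sqrt\pi}n^{-3/2}$.
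\end{theorem}

\begin{remark}
Our starting point for Theorem~\ref{ThmDepth} is Defant's description of the depth by ordered set partitions. The pile process below recasts that description and the growth rule for Zhang's diagrams. Comparing neighboring blocks through a lattice path is also an idea from \cite{Defant}. What we add is a renewal identity, together with a potential function that controls arbitrarily long chains of mergers. The proof includes some finite numerical computations, which were done by hand; we give the formulas, values, and error bounds needed to repeat them. The recursion behind Theorem~\ref{ThmFertility} is a relative of the Decomposition Lemma of \cite{DefantCounting} and of the Tamari polynomials of Ch\^atel and Pons \cite{ChatelPons}. \hspace*{\fill}$\lozenge$
\end{remark}

\section{Average Depth}

\subsection{Preliminary Results}

Let $U=(U_1,U_2,\ldots)$ be independent uniform points of $(0,1]$, where $U_m$ arrives at time $m$. At each time, an initial part of $(0,1]$ is divided into intervals called \emph{piles}, whose \emph{heights} weakly decrease from left to right. Initially there are no piles.
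\begin{itemize}
\item If $U_m$ lies to the right of all piles, then the uncovered part of $(0,U_m]$ becomes a pile of height $1$.
\item If $U_m$ lies in a pile of height $\ell$, then this pile absorbs all piles of height $\ell$ to its left, and the union gets height $\ell+1$.
\end{itemize}
The length of the first pile never decreases. Let $X$ be its limit.

\begin{lemma}\label{LemPiles}
We have $\mathcal L=\E X$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Section 2.1]{Defant}. First, the average of $\sd(\pi0)$ over $\pi\in S_n$ is $\mathcal D_n+o(n)$. Second, $\sd(\pi0)$ is the number of nonempty terms in the following sequence $\mathcal B_1,\mathcal B_2,\ldots$ of lists of blocks. The list $\mathcal B_1$ is obtained by cutting $\pi$ after each right-to-left maximum. To get $\mathcal B_{\ell+1}$, delete the maximum of each block of $\mathcal B_\ell$, mark each block whose new maximum exceeds all entries remaining in later blocks, merge each unmarked block into the next marked one, and discard the empty blocks left at the end.

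Form a uniformly random $\pi\in S_n$ by writing $n+1-m$ at position $U_m$ for each $m\leq n$. We claim that the blocks of $\mathcal B_\ell$ correspond to the piles that attain height $\ell$ by time $n$, each block consisting of the points in that interval which arrive at or after the moment of attainment. This is clear for $\ell=1$. A pile that has attained height $\ell$ is raised, rather than absorbed, exactly when its next point arrives before the next point of every later such pile. This is the marking rule, and the absorptions are the prescribed mergers. The claim follows by induction.

Hence $\sd(\pi0)$ is the height of the first pile at time $n$. This height increases whenever a point falls in the first pile, and it can increase only when a point falls in $(0,X]$. By the Glivenko--Cantelli theorem, $\sd(\pi0)/n\to X$ almost surely. Now take expectations.
\end{proof}

The piles, taken at the moments when they attain height $2$, are consecutive intervals $I_j=(x_{j-1},x_j]$, where $x_0=0$. We call them \emph{segments}. Let $q_j$ be the length of $I_j$, and let $T_j$ be the time at which it is formed. Every pile of height at least $2$ is a union of segments. Let $N=T_1-1$; this is the length of the initial increasing run of $U$. We write
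\[x=x_1,\qquad u=1-x,\qquad t=x/u,\qquad h(y)=(e^y-1)/y.\]
Suppose $k\geq1$ of the first $N$ points lie in $I_1$, and put $l=N-k$. Let $U'$ be the subsequence of points in $(x,1]$, rescaled to $(0,1]$. Its segments are the rescalings of $I_2,I_3,\ldots$. Primed symbols will refer to $U'$.

\begin{lemma}\label{LemRenewal}
The joint law of $(x,k,l,U')$ is
\[\frac{x^k}{k!}\,u^l\,\one[l\leq N']\,dx\,\mathbb P(dU'),\]
where $\mathbb P$ is the law of $U$. Given these data, each point after time $T_1$ lies in $I_1$ independently with probability $x$. In particular, $\E x_1=2-e/2=0.640859\ldots$.
\end{lemma}

\begin{proof}
Prescribing $(x,k,l)$ means that $U_1<\cdots<U_{k-1}<U_{k+l+1}<U_k=x<U_{k+1}<\cdots<U_{k+l}$. This has density $x^ku^l/(k!\,l!)$. It conditions $U'$ only on the event $N'\geq l$, which has probability $1/l!$, and the later points are unconstrained. Summing over $k$ and $l$ shows that $x$ has density $e-e^{1-x}$.
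\end{proof}

Let $\#_i(a,b]$ be the number of points that fall in $I_i$ at times in $(a,b]$. Fix $j$, and let $\tau_j=T_j$. For $i=j-1,\ldots,1$ in turn, let $\tau_i$ be the least $m\geq\tau_{i+1}$ such that
\begin{equation}\label{EqPass}
\sum_{p=i+1}^j\#_p(\tau_p,m]>\#_i(T_i,m].
\end{equation}
We call $j$ a \emph{contender} if all of these times exist. Informally, $I_j$ would absorb all earlier segments if they never merged with one another. For a contender $j$, let
\[M_j=T_j+\sum_{i<j}\#_i(T_j,\tau_i].\]
Thus $1$ is a contender with $M_1=N+1$. If $j\geq2$ is a contender, then $j-1$ is a contender for $U'$, and
\begin{equation}\label{EqM}
M_j=M'_{j-1}+k+1+\#_1(T_1,\tau_1],\qquad\max\{4,N+2\}\leq M_j<\tau_1.
\end{equation}
The last inequality holds because $I_j$ receives a point during $(T_j,\tau_1]$. Let $\mathcal C$ be the event that $2$ is a contender.

\begin{lemma}\label{LemWalk}
Fix $j\geq2$. Condition on $x,k,l$, on the first $T'_{j-1}$ terms of $U'$, and on the two subsequences formed by the later points in $(x,x_j]$ and in $(x_j,1]$. Put
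\[\omega=\min\{1,(x_j-x)/x\},\qquad z=u/(1-x\omega).\]
If $j-1$ is a contender for $U'$, then $j$ is a contender with probability at most $\omega z^{M'_{j-1}-l}$. Equality holds when $j=2$.
\end{lemma}

\begin{proof}
Let $g=\#_1(T_1,T_j]$ and $d=M'_{j-1}-T'_{j-1}$. The conditioning determines $d$. By Lemma~\ref{LemRenewal}, $g$ is negative binomial with $\E\omega^g=z^{T'_{j-1}-l}$. After time $T_j$, take a step up for each point in $(x,x_j]$ and a step down for each point in $I_1$. For \eqref{EqPass} to hold with $i=1$, this random walk must reach $g+d+1$, which has probability $\omega^{g+d+1}$. When $j=2$, this condition is also sufficient, and $d=0$. Finally, $\omega\leq z$ because $(1-\omega)(1-x-x\omega)\geq0$.
\end{proof}

Let $\nu$ be the law of $(\eta,\zeta,N,M)=(q_1,q_2,N,M_2)$ restricted to $\mathcal C$, and write $\nu(\Psi)$ for the integral of $\Psi$ against $\nu$. Inside such integrals, we use the notation
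\[\xi=\eta+\zeta,\qquad v=1-\xi,\qquad w=1-\eta,\qquad\mu=\min\{\eta,\zeta\},\qquad c=1/(1-\mu).\]
Apply Lemma~\ref{LemRenewal} twice and then Lemma~\ref{LemWalk}. The part of $\nu$ with given $k$, $l$, and $N'=n\geq\max\{l,1\}$ has density $\frac{\eta^{k-1}}{k!}\frac{w^n-v^n}{n!}\mu c^{n+1-l}$ in $(\eta,\zeta)$. Let $A=e^{cw}-e^{cv}$ and $B=e^w-e^v$. Summing, we find that $\nu$ and $N\nu$ have densities
\begin{equation}\label{EqDensity}
f=h(\eta)(cA-B),\qquad f_*=e^\eta(cA-B)+h(\eta)\left(\frac{A-B}{\mu}-we^w+ve^v\right).
\end{equation}

We also need a formula involving three segments. Let $K(t)=h\bigl(\frac t{1+t}\bigr)(1+t)^{-3}$. Since $h(y)\geq1+y/2$, we have $K(t)\geq K_0(t):=(1+\frac32t)(1+t)^{-4}$. The function $K_0$ is log-convex for $t\geq0$.

\begin{lemma}\label{LemThree}
Let $\phi(t,\eta,\zeta)\geq0$ vanish unless $\eta<\min\{t,\zeta\}$, and let $Z=u\,\phi(t,q_2/u,q_3/u)$. Then
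\begin{align*}
\E[Z;\mathcal C]&=\nu\left(\int\phi\, K(t)\left((1+t-\eta)^{-N-1}-(1+t)^{-N-1}\right)dt\right),\\
\E[Z;\mathcal C^c]&=\nu\left(\int\phi\, K(t)\left(1-(1+t-\eta)^{-N-1}\right)dt\right).
\end{align*}
\end{lemma}

\begin{proof}
If $q_1'<q_2'$, then $2$ is almost surely a contender for $U'$. On this event, $(q_1',q_2',N')$ is therefore distributed under $\mathbb P$ according to $\nu$. In Lemma~\ref{LemWalk} with $j=2$, we have $z=1/(1+t-q_1')$, and the conditioning determines $q_3$. Now use Lemma~\ref{LemRenewal}, the substitution $dx=u^2\,dt$, and the identities
\[\sum_{l=0}^nxu^l\omega z^{n+1-l}=z^{n+1}-u^{n+1},\qquad\sum_{l=0}^nxu^l=1-u^{n+1}.\qedhere\]
\end{proof}

To evaluate integrals against $\nu$, parametrize each of the triangles $\eta<\zeta$ and $\eta>\zeta$ by $\mu\in[0,\frac12]$ and $\theta\in[0,1]$, where $v=(1-2\mu)\theta$. The Jacobian is $1-2\mu$. Let $\widehat\nu$ be the approximation obtained from \eqref{EqDensity} by Gauss--Legendre quadrature with six nodes in $\mu$ and three in $\theta$. Table~\ref{TabNu} describes $\widehat\nu$.

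\begin{table}[h]
\small
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$\eta<\zeta$}&\multicolumn{3}{c}{$\eta>\zeta$}\\
$\mu\ \backslash\ \theta$&.11270&.5&.88730&.11270&.5&.88730\\\hline
.01688&82 (1.93)&94 (2.02)&19 (2.12)&1 (2.08)&3 (2.11)&2 (2.14)\\
.08470&782 (1.90)&929 (1.97)&256 (2.05)&65 (2.04)&142 (2.06)&119 (2.07)\\
.19035&1854 (1.86)&2350 (1.91)&904 (1.96)&393 (1.98)&811 (1.98)&648 (1.98)\\
.30965&2096 (1.81)&2887 (1.84)&1424 (1.87)&859 (1.89)&1647 (1.89)&1229 (1.88)\\
.41530&1108 (1.77)&1655 (1.78)&950 (1.80)&744 (1.81)&1308 (1.81)&898 (1.80)\\
.48312&136 (1.75)&215 (1.75)&132 (1.75)&125 (1.76)&205 (1.76)&131 (1.75)
\end{tabular}
\medskip
\caption{The masses of $\widehat\nu$ in units of $10^{-5}$, with $f_*/f$ in parentheses.}\label{TabNu}
\end{table}

Summing before rounding gives, to the accuracy shown,
\begin{equation}\label{EqMoments}
\begin{gathered}
\widehat\nu(\xi^p-\eta^p)=0.12452,\ 0.14413,\ 0.13937,\ 0.12896,\ 0.11804\qquad(p=1,\ldots,5),\\
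\widehat\nu(1)=0.2720,\qquad\widehat\nu(N)=0.5073,\qquad\widehat\nu(\zeta N)=0.2308,\\
\widehat\nu\left(\xi\zeta^2\one[\eta<\zeta]\right)=0.0460,\qquad\widehat\nu(S)=0.00116,
\end{gathered}
\end{equation}
where $S=\frac19(10-N)\eta^3(0.77-1.45\eta)\one[\eta<\zeta]$.

\begin{lemma}\label{LemQuad}
Let $\Psi=\Psi_0+N\Psi_1$, where $\Psi_0$ and $\Psi_1$ are polynomials in $(\mu,v)$ on each triangle. Assume the following.
\begin{enumerate}
\item We have $|\Psi_0|\leq5.2$ and $|\Psi_1|\leq0.21$ for $\theta\in[0,1]$ and complex $\mu$ with $|\mu-\frac14|\leq\frac{17}{32}$.
\item On the triangles, $|\partial_v^i\Psi_0|\leq1.6,\,1.5,\,0.7,\,3.4,\,9,\,12,\,0$ for $i=0,\ldots,6$, and $\Psi_1$ is affine in $v$ with $|\Psi_1|,|\partial_v\Psi_1|\leq0.1$.
\end{enumerate}
Then $|\nu(\Psi)-\widehat\nu(\Psi)|<0.00035$.
\end{lemma}

\begin{proof}
Let $F(\mu,\theta)$ be the sum of $(1-2\mu)(f\Psi_0+f_*\Psi_1)$ over the two triangles. Note that $(A-B)/\mu$ is $c$ times the average of $we^{\gamma w}-ve^{\gamma v}$ over $\gamma$ on the segment from $1$ to $c$.

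On the disc in (1), we have $|\eta|,|w|\leq\frac{41}{32}$, $|v|\leq|1-2\mu|\leq\frac{25}{16}$, $|(1-2\mu)c|\leq\frac{18}7$, $\operatorname{Re}(cw)\leq\frac{25}7$, and $\operatorname{Re}(cv)\leq\frac{50}{41}$. Hence $|(1-2\mu)f|\leq240$, $|(1-2\mu)f_*|\leq750$, and $|F|\leq2811$. For an analytic function bounded by $1$ in the Bernstein ellipse with parameter $\varrho$, the six-point Gauss rule on $[-1,1]$ has error at most $\frac{64}{15}\varrho^{-10}/(\varrho^2-1)$ \cite[Theorem 4.5]{Trefethen}. After rescaling, our disc contains the ellipse with $\varrho=4$. The error in $\mu$ is thus less than $0.000195$.

For real $\mu$, we have $(1-2\mu)c\leq1-\mu$ and $cv\leq cw\leq1$. Writing $h(\eta)=\int_0^1e^{\alpha\eta}\,d\alpha$ and differentiating the exponentials, we see that for $i\leq6$, the $i^\text{th}$ derivatives in $\theta$ of $(1-2\mu)f$ and $(1-2\mu)f_*$ are bounded by $3.6(1-\mu)^{i+1}$ and $200(1-\mu)^{i+1}$, respectively. Leibniz's rule gives $|\partial_\theta^6F|\leq2420(1-\mu)^7$. The three-point rule on $[0,1]$ has error at most $\max|\partial_\theta^6F|/2016000$, whose integral over $\mu$ is less than $0.000155$.
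\end{proof}

\subsection{Lower Bound}

We will use the following observation repeatedly. At a time $m\geq T_i$, the pile containing $I_i$ has height at least $2+\#_i(T_i,m]$, with equality if that pile is $I_i$ itself.

\begin{proof}[Proof of the Lower Bound in Theorem~\ref{ThmDepth}]
On $\mathcal C$, the segment $I_1$ cannot remain a pile forever, since the heights weakly decrease from left to right. Thus $X\geq x_2$ on $\mathcal C$.

Now suppose $\mathcal C$ fails, $q_2<q_3$, and $q_2<q_1<q_2+q_3$. We claim that $X\geq x_3$ almost surely. If $X=x_2$, then the pile $I_2$ absorbs the pile $I_1$, which forces $\mathcal C$. Suppose $X=x_1$. Since $q_2<q_3$, the segment $I_2$ cannot remain a pile forever, so $I_2\cup I_3$ eventually lies in one pile. The height of that pile grows at rate at least $q_2+q_3>q_1$, a contradiction.

Lemmas~\ref{LemPiles} and~\ref{LemThree} now give
\[\mathcal L\geq\E x_1+\nu(\zeta)+\nu\left(\one[\eta<\zeta]\,\xi\int_0^\zeta K(\eta+y)\left(1-(1+y)^{-2}\right)dy\right).\]
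The tangent line to $K_0$ at $1$ shows that $K(\eta+y)\geq\frac1{32}(5+7(\zeta-y))$. The inner integral is therefore at least
\[\frac1{32}\left(\frac{5\zeta^2}{1+\zeta}+7\int_0^\zeta\frac{y^2}{1+y}\,dy\right)\geq\frac{\zeta^2}{32}\cdot\frac{5+7\zeta/3}{1+\zeta}\geq\frac{11}{96}\zeta^2.\]
Lemma~\ref{LemQuad} applies to $\zeta+\frac{11}{96}\xi\zeta^2\one[\eta<\zeta]$. By \eqref{EqMoments},
\[\mathcal L>0.64085+0.12450+0.00526-0.00035>0.77.\qedhere\]
\end{proof}

\subsection{Upper Bound}

Let $Y$ be the supremum of $x_j$ over all contenders $j$.

\begin{lemma}\label{LemRelax}
We have $X\leq Y$.
\end{lemma}

\begin{proof}
Suppose $(0,x_j]$ is a pile at some time. Let $m_j=T_j$, and for $i<j$, let $m_i$ be the first time at which the pile with right endpoint $x_j$ contains $I_i$. At time $m_i$, this pile has height $2+\sum_{p=i+1}^j\#_p(m_p,m_i]$. This exceeds the previous height of the pile containing $I_i$, which is at least $2+\#_i(T_i,m_i]$. Comparing with \eqref{EqPass}, we get $\tau_i\leq m_i$ by downward induction on $i$. Hence $j$ is a contender.
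\end{proof}

We distinguish contenders $j$ with $x_j-x>x$, which pass $I_1$ by the law of large numbers, from those with $x_j-x\leq x$, which pass it by chance. The first kind is handled by the functions
\[\Phi_n(y)=\int_0^y\bigl(P(\alpha)+0.075(n-1)\bigr)\,d\alpha,\qquad P(y)=1.002+0.18y+1.25y^2-1.45y^3+0.47y^4.\]
On $[0,1]$, we have $1<P\leq1.452$, $0.18\leq P'\leq0.61$, and $P''\geq-0.86$. Also, $P$ is concave on $[\frac12,1]$. Define
\[\Gamma_l(y)=\int_0^{y/(1+y)}\sum_{k\geq1}\frac{x^k}{k!}u^l\bigl(\Phi_{k+l}(x+uy)-\Phi_{k+l}(x)\bigr)\,dx,\qquad G_n=\Gamma_0+\cdots+\Gamma_n.\]

\begin{lemma}\label{LemPotential}
For every $n\geq1$, we have $G_n'\leq\Phi_n'-1$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $a=y/(1+y)\in[0,\frac12]$ and $\gamma_l=\Gamma_l'(y)$. Put
\[E_l(x,\alpha)=(e^x-1)\bigl(P(\alpha)+0.075(l-1)\bigr)+0.075xe^x,\qquad V_l(a)=\int_a^{2a}E_l(a,\alpha)\,d\alpha.\]
Differentiation gives
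\begin{equation}\label{EqGamma}
\gamma_l=\int_0^au^{l+1}E_l(x,x+uy)\,dx+(1-a)^{l+2}V_l(a).
\end{equation}
It suffices to prove that
\begin{equation}\label{EqThree}
\gamma_0+\gamma_1\leq P(y)-1,\qquad\gamma_0+\gamma_1+\gamma_2\leq P(y)-0.925,\qquad\gamma_l\leq0.075\quad(l\geq3).
\end{equation}
Since $e^x-1\leq xu^{-1/2}$, we have
\[\gamma_l\leq(1.48+0.075l)\left(\frac1{(l+3/2)(l+5/2)}+\max_aa^2(1-a)^{l+3/2}\right).\]
This bound decreases with $l$ and is less than $0.073$ when $l=4$. We may therefore assume $l\leq3$.

\begin{table}[h]
\small
\begin{tabular}{c|ccccccccccc}
$40a$&0&1&2&3&4&5&6&7&8&9&10\\\hline
$P-1$&20&74&147&241&355&492&652&835&1043&1275&1530\\
$\gamma_0+\gamma_1$&0&19&74&161&280&426&599&797&1015&1253&1506\\
$\gamma_2$&0&10&38&80&134&197&267&341&418&496&573\\
$\gamma_3$&0&11&39&80&130&187&247&308&368&426&480\\\hline\hline
$40a$&&11&12&13&14&15&16&17&18&19&20\\\hline
$P-1$&&1807&2105&2419&2745&3077&3408&3727&4025&4291&4520\\
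$\gamma_0+\gamma_1$&&1773&2049&2332&2617&2901&3180&3451&3711&3955&4182\\
$\gamma_2$&&647&718&785&845&900&947&987&1021&1047&1066\\
$\gamma_3$&&530&575&613&647&674&695&712&723&730&734
\end{tabular}
\medskip
\caption{The functions in \eqref{EqThree} in units of $10^{-4}$, to within one unit.}\label{TabGamma}
\end{table}

By Table~\ref{TabGamma}, when $40a$ is an integer, the inequalities \eqref{EqThree} hold with gaps of at least $0.002$, $0.002$, and $0.001$. To pass to all $a$, we bound second derivatives with respect to $a$. We have $E_l\leq1.7(e^x-1)$, and $V_l$ is increasing and convex with $V_l'\leq3.75ae^a$. Differentiating \eqref{EqGamma} twice and discarding nonnegative terms yields
\[-\frac{d^2\gamma_l}{da^2}\leq1.7(l+1)(e^a-1)(1-a)^l+14\int_0^{1/2}(e^x-1)u^{l+3}\,dx+7.5(l+2)ae^a(1-a)^{l+1}.\]
Maximizing each term separately gives the bounds $8$, $6.5$, $5.5$, $5$ for $l=0,1,2,3$. Also,
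\[\frac{d^2P(y)}{da^2}=(1+y)^3(2.86-1.2y-11.76y^2+9.4y^3)\leq3(1+y)^3(1-y)<5.1.\]
Consequently, the first two gaps fall below their linear interpolants by at most $25.1/(8\cdot40^2)<0.002$, and the third does so by at most $5/(8\cdot40^2)<0.001$.
\end{proof}

For contenders of the second kind, let $r(n)=0.18+0.065n$. When $j$ is a contender, put
\[\rho_j=\frac{r(N)}{M_j+1},\qquad\delta_j=\bigl(\Phi_N(x_j)-\Phi_N(x)\bigr)\one[x_j\leq2x].\]
Otherwise, put $\rho_j=\delta_j=0$.

\begin{lemma}\label{LemChance}
For $j\geq3$, we have $\E(\rho_j+\delta_j)\leq\E\rho_{j-1}$. Consequently, $\sum_{j\geq3}\E\delta_j\leq\E\rho_2$.
\end{lemma}

\begin{proof}
Suppose $j-1$ is a contender for $U'$, and write $(\xi,n,m)=(x'_{j-1},N',M'_{j-1})$. Then $m\geq\max\{4,n+2\}$. By Lemma~\ref{LemRenewal}, it suffices to show that the conditional expectation of $\rho_j+\delta_j$, integrated against $\frac{x^k}{k!}u^l\,dx$ and summed over $k\geq1$ and $l\leq n$, is at most $r(n)/(m+1)$.

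\smallskip\noindent{\bf The range $t<\xi$.} Here $\delta_j=0$ and $x<\frac12$. By \eqref{EqM} applied to $U'$, at least $m+1-l$ points fall outside $I_1$ during $(T_1,\tau_1]$. Let $W$ be the number of arrivals after $T_1$ needed to see that many. Then $W$ is negative binomial with $\E\frac1{W-1}=\frac u{m-l}$, and $M_j+1\geq(W-1)+k+l+2$. Jensen's inequality, applied to the variable $\frac1{W-1}$, gives
\[\E\frac1{(W-1)+k+l+2}\leq\frac1{m+3+t(m-l)}\leq\frac1{(m+1)(1+\kappa_lt)}\leq\frac{1-\kappa_lx}{m+1},\]
where $\kappa_l=\min\{1,\frac4{l+3}\}$. The middle step uses $t\leq1$ and $m\geq l+2$. This range thus contributes at most $\frac1{m+1}\sum_{l\leq n}a_l$, where
\[a_l=\int_0^{1/2}u^l(1-\kappa_lx)\bigl(r(l)(e^x-1)+0.065xe^x\bigr)\,dx.\]
Integration gives $a_0<0.0252$, $a_1<0.0214$, $a_2<0.0196$, and $a_3<0.023$. For $l\geq4$, we have $a_l\leq\frac{1.3\,r(l+1.3)}{(l+1)(l+2)}<0.023$.

\smallskip\noindent{\bf The range $t\geq\xi$.} Put $y=u\xi\leq\frac12$. By monotonicity and concavity, the average of $P$ over $[x,x+y]$ is at most $P(1-y/2)\leq1.478-0.2y$. Since $M_j\geq6$, we have
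\[\rho_j+\delta_j\leq y\bigl(1.478-0.2y+0.075(k+l-1)\bigr)+r(k+l)/7.\]
By Lemma~\ref{LemWalk}, the probability that $j$ is a contender is at most $\frac yxz^{m-l}$, where $z=u/(1-y)$. Take $z\in[0,1]$ as the variable of integration. Then $|dx|=(1-y)^2\,dz$ and $x\leq1/(1+z)$, and
\[\frac{x^k}{k!}u^l\,\frac yx\,z^{m-l}\,|dx|=\frac{x^{k-1}}{k!}\,y(1-y)^{l+2}z^m\,dz.\]
The weights $x^{k-1}/k!$ sum to $h(x)$, and the mean of $k$ under them is less than $1.6$. Because $m\geq4$,
\[(m+1)\int_0^1z^mh\left(\tfrac1{1+z}\right)dz\leq5\int_0^1z^4h\left(\tfrac1{1+z}\right)dz<1.334.\]
(Under the density $5z^4$, the variable $\frac1{1+z}$ has mean less than $0.5491$ and variance less than $0.0023$, while $h''<0.72$ on $[0,1]$.) This range thus contributes at most $\frac{1.334}{m+1}\max_y\sum_{l\leq n}b_l(y)$, where
\[b_l(y)=y(1-y)^{l+2}\bigl(y(1.523-0.2y+0.075l)+r(l+1.6)/7\bigr).\]
The polynomials $b_0+b_1$ and $b_0+b_1+b_2$ attain their maxima near $0.44$ and $0.41$, and these maxima are less than $0.1485$ and $0.1825$. For $l\geq3$, maximizing $y^2(1-y)^{l+2}$ and $y(1-y)^{l+2}$ separately gives $b_l<0.0312$.

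\smallskip
Add the two contributions and multiply by $m+1$. The result is less than $0.2448<r(1)$ when $n=1$ and less than $0.3097<r(2)$ when $n=2$. Each further value of $l$ adds less than $0.0647<0.065$.
\end{proof}

\begin{lemma}\label{LemRho}
We have $\E\rho_2<\frac1{10}\nu(r(N))+0.0031$.
\end{lemma}

\begin{proof}
Since $M\geq4$,
\[\E\rho_2\leq\frac1{10}\nu(r(N))+\sum_{m=4}^8\left(\frac1{m+1}-\frac1{10}\right)\nu\bigl(r(N)\one[M=m]\bigr).\]
Let $(i,j)=(k',l')$, $n=i+j$, $g=\#_1(T_1,T_2]$, and $d=\#_1(T_2,\tau_1]$. Then $M=k+n+g+d+2$. By Lemma~\ref{LemRenewal} and the ballot theorem, the part of $\nu$ with given $k,l,i,j,g,d$ has density
\[\frac{\eta^{k+g}\zeta^iv^j}{k!\,i!\,j!}\binom{g+n-l}{g}\frac{g+1}{g+2d+1}\binom{g+2d+1}{d}\frac{\eta^d\zeta^{g+d+1}}{\xi^{g+2d+1}}.\]
Sum over $l\leq n$ and integrate. We find that $\nu(r(N)\one[M=m])$ is the sum of
\[r\Bigl(k+\frac n{g+2}\Bigr)\binom{g+n+1}{n}\frac{g+1}{g+2d+1}\binom{g+2d+1}{d}\frac{(k+p)!\,(i+p+1)!\,(k+g+i+1)!}{k!\,i!\,(k+i+2p+2)!\,(k+g+n+2)!}\]
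over $k,i\geq1$ and $j,g,d\geq0$ with $k+n+p+2=m$, where $p=g+d$. For $m=4,\ldots,8$, these finite sums are less than $0.0116$, $0.0158$, $0.0130$, $0.0090$, and $0.0061$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the Upper Bound in Theorem~\ref{ThmDepth}]
Let $H(y)=\Phi_N(y)-\Phi_N(x)$ and $D(y)=H(x+uy)\one[t<y]$. Both functions are nondecreasing. Let $\mathcal E$ be the event that $q_2<q_3$ and $q_2<q_1<2q_2$, and put
\[Q=H(x_2)\one[\mathcal C\setminus\mathcal E]+D(Y')-D(x_1').\]
We claim that $Q\geq D(Y')$ and $Q\geq H(x_2)\one[\mathcal C]$ almost surely. If $q_1<q_2$, then $\mathcal C\setminus\mathcal E$ occurs almost surely, so $Q=D(Y')\geq H(x_2)$. If $q_1\geq q_2$, then $D(x_1')=0$, and the claim is clear off $\mathcal E$. On $\mathcal E$, we have $Y'\geq x_2'>t$, so $Q=D(Y')\geq H(x_2)$.

Every contender $j\geq3$ satisfies either $H(x_j)\leq D(Y')$ or $H(x_j)=\delta_j$. Therefore,
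\begin{equation}\label{EqPathwise}
H(Y)\leq Q+\sum_{j\geq3}\delta_j.
\end{equation}
By Lemmas~\ref{LemRenewal} and~\ref{LemPotential},
\[\E\bigl[D(Y')-D(x_1')\bigr]=\E\bigl[G_N(Y)-G_N(x_1)\bigr]\leq\E H(Y)-\E(Y-x_1).\]
Take expectations in \eqref{EqPathwise}, cancel $\E H(Y)$, and use Lemma~\ref{LemChance} and the inequality $H(x_2)\geq q_2$. We obtain
\begin{equation}\label{EqMain}
\E Y\leq\E x_1+\nu\bigl(\Phi_N(\xi)-\Phi_N(\eta)\bigr)-\E[q_2;\mathcal C\cap\mathcal E]+\E\rho_2.
\end{equation}

Lemma~\ref{LemThree} and Jensen's inequality show that
\begin{align*}
\E[q_2;\mathcal C\cap\mathcal E]&\geq\nu\left(\one[\eta<\zeta]\,\eta\int_\eta^{2\eta}\int_0^\eta K_0(t)(N+1)(1+t-y)^{-N-2}\,dy\,dt\right)\\
&\geq\nu\left(\one[\eta<\zeta]\,\eta^3K_0(3\eta/2)(N+1)(1+\eta)^{-N-2}\right).
\end{align*}
Here $\eta\leq\frac12$, so $\frac{N+1}2(1+\eta)^{1-N}\geq\frac{N+1}2(\frac23)^{N-1}\geq\frac{10-N}9$. The tangent line at $\eta=\frac13$ gives $2K_0(3\eta/2)(1+\eta)^{-3}\geq0.77-1.45\eta>0$. It follows that $\E[q_2;\mathcal C\cap\mathcal E]\geq\nu(S)$.

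Combining this with \eqref{EqMain} and Lemmas~\ref{LemPiles}, \ref{LemRelax}, and~\ref{LemRho}, we find that
\[\mathcal L\leq\E x_1+\nu(\Psi)+0.0031,\qquad\text{where}\quad\Psi=\Phi_N(\xi)-\Phi_N(\eta)+\tfrac1{10}r(N)-S.\]
The function $\Psi$ satisfies the hypotheses of Lemma~\ref{LemQuad}. For (1), note that $|\zeta|\leq\frac{41}{32}$ and that $\eta$ and $\xi$ lie within $\frac{17}{16}$ of $\frac12$, where $|P-0.075|<3.26$. Condition (2) follows by differentiating $P$. Finally, \eqref{EqMoments} gives $\widehat\nu(\Psi)<0.16815+0.00820-0.00115=0.1752$, so
\[\mathcal L<0.64086+0.1752+0.00035+0.0031<0.82.\qedhere\]
\end{proof}

\section{Fertility Monotonicity}

For a permutation $\sigma$, let $A_\sigma(z)$ be the polynomial in which the coefficient of $z^j$ counts the tuples $(\pi_1,\ldots,\pi_j)$ of nonempty permutations with $s(\pi_1)\cdots s(\pi_j)=\sigma$. The empty permutation has polynomial $1$, and the fertility of a nonempty $\sigma$ is $[z]A_\sigma$. Let $\Delta f$ be the polynomial obtained from $(z+2+z^{-1})f$ by deleting all terms of nonpositive degree. We write $f\succeq g$ if $f-g$ has nonnegative coefficients.

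\begin{lemma}\label{LemPoly}
Let $\mathsf t\in\{s,\revstack\}$, and let $\sigma=LmR$, where $m$ is the largest entry. Then $A_\sigma=A_R\,\Delta A_L$, and
\[A_{\mathsf t(\sigma)}\succeq\Delta\bigl(A_{\mathsf t(L)}A_R\bigr)\succeq A_R\,\Delta A_{\mathsf t(L)}\succeq A_\sigma.\]
\end{lemma}

\begin{proof}
In a tuple for $\sigma$, the term containing $m$ has the form $\alpha m\beta$, and its image $s(\alpha)s(\beta)m$ ends in $m$. The later terms form a tuple for $R$. The earlier terms, followed by whichever of $\alpha$ and $\beta$ are nonempty, form a tuple for $L$. Considering whether neither, one, or both of $\alpha$ and $\beta$ are nonempty gives $A_\sigma=A_R\,\Delta A_L$.

If $f,g\succeq0$ have no constant terms, then
\begin{equation}\label{EqCommute}
\Delta(fg)=g\,\Delta f+([z]f)\,g\qquad\text{and}\qquad\Delta g\succeq g\,\Delta1+2g.
\end{equation}
Hence $\Delta(fg)\succeq g\,\Delta f$ for all $f,g\succeq0$. Concatenating tuples shows that $A_{\alpha\beta}\succeq A_\alpha A_\beta$. Since $\mathsf t(\sigma)$ is either $\mathsf t(L)\mathsf t(R)m$ or $\mathsf t(R)\mathsf t(L)m$, we have $A_{\mathsf t(\sigma)}\succeq\Delta(A_{\mathsf t(L)}A_{\mathsf t(R)})$. The stated inequalities follow by induction on length.
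\end{proof}

This already proves weak monotonicity for both maps. To measure the gain, we use the numbers
\[\beta_k(j)=[z]\Delta^kz^j=\frac j{k+1}\binom{2k+2}{k+1-j}\qquad(k\geq0,\ j\geq1);\]
the formula follows from the reflection principle. In particular, $\beta_k(1)=C_{k+1}$. Call a linear functional $\Lambda$ on $z\mathbb R[z]$ \emph{$k$-tame} if $\Lambda(z^j)=w_j\beta_k(j)$ for some $w_1\geq w_2\geq\cdots\geq0$.

\begin{lemma}\label{LemTame}
Suppose $\Lambda$ is $k$-tame and $g\succeq0$. Then $f\mapsto\Lambda(gf)$ is $k$-tame, and both $\Lambda$ and $\Lambda\circ\Delta$ are $(k+1)$-tame.
\end{lemma}

\begin{proof}
Let $\lambda_j=\Lambda(z^j)$. Being $k$-tame is equivalent to having $\lambda_j\geq0$ and
\[\lambda_{j+1}\leq\frac{j+1}j\cdot\frac{\max\{k+1-j,0\}}{k+2+j}\,\lambda_j\]
for all $j$. The factor on the right is nonincreasing in $j$ and nondecreasing in $k$. This proves the assertions about $f\mapsto\Lambda(gf)$ and about $\Lambda$.

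Set $\lambda_0=\beta_k(0)=0$. Passing from $\Lambda$ to $\Lambda\circ\Delta$ amounts to replacing a sequence by its sums of consecutive terms, twice. The same operation takes $\beta_k$ to $\beta_{k+1}$. At each of the two steps, the ratios $w_j$ are replaced by weighted averages of consecutive ratios, so they remain nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFertility}]
For $1\leq d\leq n-1$, let $\sigma^{(d)}=23\cdots(d+1)\,1\,(d+2)\cdots n$. Its fertility is $F_d=[z]\Delta^{n-d-1}(z\Delta^d1)$. We have $F_{n-1}=0$, and \eqref{EqCommute} gives $F_{d-1}-F_d=C_{d-1}C_{n-d}$ for $d\geq2$. Thus $F_d=\sum_{i=d}^{n-2}C_iC_{n-1-i}$. Since $s(\sigma^{(d)})=\sigma^{(d-1)}$ for $d\geq2$, the factor $1+\varepsilon_n$ is attained.

Now let $\sigma$ be any nonidentity permutation in $S_n$. Write $\sigma=m_1R_1\cdots m_pR_p$, where $m_1,\ldots,m_p$ are the left-to-right maxima, and let $d$ be the least index with $R_d$ nonempty. Define
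\[\Lambda(f)=[z]\,A_{R_p}\Delta\Bigl(\cdots A_{R_{d+1}}\Delta\bigl(z^{-1}A_{R_d}f\bigr)\cdots\Bigr).\]
The functional $[z]$ is $0$-tame, and $p\leq n-1$. By Lemma~\ref{LemTame}, $\Lambda$ is $(n-d-1)$-tame; let $w_1$ be its first ratio. Lemma~\ref{LemPoly} gives
\[[z]A_\sigma=\Lambda(z\Delta^d1)\leq w_1F_d.\]
Apply the inequalities of Lemma~\ref{LemPoly} to the successive prefixes $m_1R_1\cdots m_iR_i$, keeping the extra term from \eqref{EqCommute} when $i=d$. This yields
\[[z]A_{\mathsf t(\sigma)}-[z]A_\sigma\geq\begin{cases}C_{d-1}\Lambda(z)=w_1C_{d-1}C_{n-d}&\text{if }d\geq2,\\ 2\Lambda(z)=2w_1C_{n-1}&\text{if }d=1.\end{cases}\]
If $d\geq2$, the right side is at least $\varepsilon_nw_1F_d$ by the definition of $\varepsilon_n$. The same holds if $d=1$, because $F_1=F_2+C_{n-2}\leq2F_2$ implies $2C_{n-1}/F_1\geq C_{n-2}/F_2\geq\varepsilon_n$. This proves the inequality.

If $d$ and $n-d$ both tend to infinity, then $F_d\sim C_{n-1}\sum_{i\geq1}C_i4^{-i}=C_{n-1}$, so
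\[\frac{C_{d-1}C_{n-d}}{F_d}\sim\frac1{\sqrt\pi}\left(\frac n{d(n-d)}\right)^{3/2}.\]
If $d$ or $n-d$ stays bounded, then this ratio stays bounded away from $0$ because $F_d\leq C_n$. The minimum is therefore asymptotic to $\frac8{\sqrt\pi}n^{-3/2}$.
\end{proof}

Defant's revstack conjecture follows. Strict monotonicity is automatic when $\sigma$ has fertility $0$, and Theorem~\ref{ThmFertility} covers every other nonidentity permutation except $213$, which $\revstack$ sends to $123$.

\section{Future Directions}

\subsection{Average Depth}
The inequality $\mathcal L<0.81$ is all that remains of Defant's conjecture. A nonrigorous extrapolation of the table in \cite{ZhangAverage} suggests that $\mathcal L$ is close to $0.80$. Our upper bound gives something away in Lemma~\ref{LemRelax}, which ignores the speed that a segment gains by absorbing its predecessors, and again in Lemmas~\ref{LemPotential}--\ref{LemRho}. A natural next step is to treat the first three segments exactly, with a computer, and to reserve the potential function for the later ones.

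\subsection{Fertility Monotonicity}
We do not know the optimal factor for $\revstack$. It would also be interesting to decide whether $|s^{-t}(\sigma)|\leq|s^{-t}(s(\sigma))|$ holds for every $t\geq2$.

\end{document}
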